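\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\pf}{\noindent\textbf{Proof.} }

\begin{document}
\title{\textbf{FINITE RAMIFICATION OF THE VOLUME FUNCTION CLOSE TO ASYMPTOTIC HYPERPLANES. A COMPLETE CRITERION}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.} The ramification of the volume function of a domain in $\R^{N+1}$ near an asymptotic hyperplane is governed by a boundary singularity in $N$ variables. A necessary and sufficient condition for this ramification to be finite is found for all isolated real boundary singularities, with no assumption of stability or simplicity. For even $N$ it is finite only for the definite singularity $B_2$ and for the purely boundary singularities $A_{2k-1}$ with an extremum on the boundary. For odd $N$ it is finite exactly when the restriction to the boundary is Morse and one explicit residue vanishes. This is possible only for the purely boundary singularity $A_1$ and for $B_k$ with $k\ge N+2$, and the bound is sharp. The remaining, parabolic, case of the analogous problem for tangent hyperplanes is also settled.

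\tableofcontents

\section{Introduction}

The \emph{volume function} of a domain in $\R^{N+1}$ assigns to a hyperplane the volume that it cuts off. By Archimedes, it is algebraic for a ball in $\R^3$; by Newton, it is not algebraic for a smooth plane oval. V.~A.~Vassiliev \cite{V15} extended Newton's result to all even dimensions, and J.~Shan \cite{Sh} recently showed that in odd dimensions the only smooth convex bodies with an algebraic volume function are ellipsoids. The obstructions to algebraicity come from infinite ramification of the analytic continuation. Their local theory was developed by Vassiliev \cite{V02,V18} for tangent hyperplanes, and by N.~M.~Artemov \cite{Art0,Art} for asymptotic ones, where the boundary singularities of V.~I.~Arnold \cite{A78} appear.

We work in the setting of \cite{Art}, with $N\ge2$. Near a point at infinity the boundary of the domain is a graph $A\colon c=f(x)$, where $x=(t,y)\in\C\times\C^{N-1}$. The hyperplane at infinity is $S\colon t=0$, the asymptotic hyperplane is $c=0$, and the volume form is $t^{-N-2}dc\wedge dx$. The germ $f$ is an \emph{isolated real boundary singularity}: it is real analytic, $f(0)=0$, and $0$ is an isolated complex solution of $tf_t=f_y=0$. It is \emph{purely boundary} if $df(0)\ne0$. Put $g=f|_S$. A hyperplane close to $c=0$ meets $A$ over the zero set of
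$$f_\xi=f-\xi_0-\xi_1t-\eta\cdot y,\qquad \xi=(\xi_0,\xi_1,\eta).$$

Fix a small generic real $\xi$. A \emph{local contour} is a connected component $U$ of the real set $\{f_\xi\ne0\}$, taken in a Milnor neighbourhood, that does not meet $S$. The part of $\R^{N+1}$ over $U$ between the graph and the hyperplane has volume $\pm V$, where
$$V(\xi)=\int_U f_\xi\,t^{-N-2}\,dx .$$
The function $V$ and the cycle $\Pi=\partial U$ in the Milnor fibre $F=\{f_\xi=0\}$ are the objects $V_i$ and $\Pi_i$ of \cite{Art}.

The main theorem of \cite[Sec.~6.3]{Art} and its complements say the following. For odd $N$, the function $V$ is infinitely ramified provided that a generic point of $A\cap S$ is non-parabolic for $A$; this holds for stable germs. For even $N$, finite ramification requires $\Pi=0$ in $H_{N-1}(F,\partial F)$. This condition is sufficient if $g$ is simple, and is not sufficient if the intersection form of $g$ is indefinite. The contours satisfying it are listed for simple $f$. This leaves open the unstable germs for odd $N$, and, for even $N$, both the parabolic $g$ and the question of which non-simple $f$ have contours with finite ramification. The next theorem answers all three questions.

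If $g$ is Morse, let
\begin{equation}\label{W}
W(t,s,\eta)=\int\bigl(s+\eta\cdot y-f(t,y)\bigr)\,dy,
\end{equation}
integrated over the vanishing disc bounded by the zeros of the integrand. This is the volume of a cap in the slice $t=\mathrm{const}$. For odd $N$ it is holomorphic at the origin.

\begin{theorem}[see Sec.~\ref{smain}]\label{main}
Let $f$ be any isolated real boundary singularity, and $U$ any local contour.

a) Let $N$ be even. Then $V$ is finite-sheeted if and only if a real boundary-preserving diffeomorphism takes $f$ or $-f$ to one of the germs
\begin{equation}\label{list}
t^2+y_1^2+\dots+y_{N-1}^2,\qquad t+y_1^{2k}+y_2^2+\dots+y_{N-1}^2\quad(k\ge1).
\end{equation}

b) Let $N$ be odd. Then $V$ is finite-sheeted if and only if $g$ is Morse and
\begin{equation}\label{R}
W\ \text{is congruent modulo}\ t^{N+2}\ \text{to a polynomial of degree}\ \le N\ \text{in}\ (t,s),
\end{equation}
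with coefficients depending on $\eta$. In this case $f$ is either the purely boundary singularity $A_1$ or has type $B_k$ with $k\ge N+2$. Each of these types contains germs with finite ramification and germs with infinite ramification.
\end{theorem}

In particular, the answer never depends on the contour. For even $N$, the exceptions found in \cite{Art} among simple singularities are the only ones.

For a tangent hyperplane there is no boundary, and the volume form is $dc\wedge dx$. The criterion of \cite[Sec.~7]{Art} for this case does not cover parabolic singularities in an odd number of variables. We complete it.

\begin{theorem}[see Sec.~\ref{stan}]\label{tan}
Let $f$ be an isolated real singularity, and $U$ a component of $\{f_\xi\ne0\}$. The function $\int_Uf_\xi\,dx$ is finite-sheeted if and only if either $\Pi=0$ in $H_{N-1}(F,\partial F)$, or $N$ is odd and $f$ is simple.
\end{theorem}

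Sec.~\ref{smon} contains the monodromy arguments, and Sec.~\ref{stube} determines when the integral over a vanishing tube is zero. The main work is in Sec.~\ref{sreal}. There Smith theory shows that $\Pi$ can vanish only if $g$ has an extremum. This leaves the types $A_{2k-1}$ and $X_9$ for $g$. The first is treated by a curvature estimate. The second is excluded by computing a linking number in two ways.

\emph{Remarks.} The symbol $\partial$ in a homology group stands for the part of the space lying on the boundary of the Milnor neighbourhood. The kernel of an intersection form is denoted by $\Rad$.

\section{Local level sets and their monodromy}\label{smon}

We first recall the facts about the variation operator that we use, and then prove two lemmas on sets of variations.

\subsection{Variation and the branches of the volume function}\label{sfacts}

As the Milnor neighbourhood we take $D=\{|t|\le\delta,\ |y|\le\varepsilon\}$ with $\delta\ll\varepsilon$; it can be used in place of a ball, cf.\ \cite[Sec.~3.3]{Art}. The parameter $\xi$ lies in a much smaller ball $B$, outside the complex discriminant $\Sigma$. Put $F=\{f_\xi=0\}\cap D$ and $F'=F\cap S$. The part of $F$ in $|y|=\varepsilon$ is a trivial bundle over the disc $|t|\le\delta$. All critical values of $t|_F$ tend to $0$ with $\xi$.

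The Leray tube $\tau$ and the inclusion give exact sequences
\begin{equation}\label{seq}
\begin{gathered}
0\to H_{N-2}(F')\xrightarrow{\tau}H_{N-1}(F\setminus F')\xrightarrow{\pi}H_{N-1}(F)\to0,\\
0\to H_{N-2}(F',\partial)\xrightarrow{\tau}H_{N-1}(F\setminus F',\partial)\xrightarrow{\pi}H_{N-1}(F,\partial)\to0 .
\end{gathered}
\end{equation}
For $N=2$ we keep in the first row only $0$-cycles of degree zero and $1$-cycles unlinked with $S$, and in the second row we factor $H_0(F')$ by the sum of all points. Reduction $i_*$ maps the first row to the second. The variation $\Var_\gamma$ along a loop $\gamma$ in $B\setminus\Sigma$ maps the second row to the first. Both commute with $\tau$ and $\pi$. The following facts are standard; see \cite{AGV,V02} and \cite[Secs.~3, 4]{Art}.

\begin{enumerate}
\item[(M1)] A simple loop around a singular fibre $F$, with vanishing cycle $\Delta$, has $\Var\Pi=\pm\langle\Pi,\Delta\rangle\Delta$. A simple loop around a singular fibre $F'$, with vanishing cycle $\Delta'$, has $\Var\Pi=\pm\langle\Pi,\overline{\Delta'}\rangle\,\tau\Delta'$. Here $\overline{\Delta'}\subset F$ is the vanishing half-cycle bounded by $\Delta'$.
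\item[(M2)] Loops in a generic line parallel to the $\xi_0$-axis generate the fundamental group of the complement of the discriminant in a versal deformation. Hence every variation operator of any small deformation of $f$ is realized in $B\setminus\Sigma$.
\item[(M3)] The vanishing cycles of an ordinary isolated singularity generate its Milnor lattice and form one orbit up to sign. If the singularity is not Morse, each of them has non-zero intersection number with another.
\item[(M4)] In an odd number of variables, the intersection form is definite exactly for simple singularities, and then the monodromy group is finite. It is semi-definite and degenerate exactly for the parabolic singularities $P_8$, $X_9$, $J_{10}$ \cite{A73}.
\end{enumerate}

For $\alpha\in H_{N-1}(F\setminus F')$ let $I_\alpha(\xi)$ be the integral of $f_\xi t^{-N-2}dx$ over a chain in $D\setminus S$ bounded by $\alpha$. Continuation along $\gamma$ adds $I_{\Var_\gamma\Pi}$ to $V$. As in \cite{Art}, we make the following definition.

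\begin{definition}
The function $V$ is \emph{finite-sheeted} if the set of germs $I_{\Var_\gamma\Pi}$, $\gamma\in\pi_1(B\setminus\Sigma)$, is finite. Otherwise it is \emph{infinitely ramified}.
\end{definition}

If $J$ is holomorphic near $0\in\C^n$ and $J(0)\ne0$, then termwise integration gives
\begin{equation}\label{cap}
\int_{z_1^2+\dots+z_n^2\le r}(r-z_1^2-\dots-z_n^2)J(z)\,dz=r^{1+n/2}u(r),\qquad u(0)\ne0,
\end{equation}
with $u$ holomorphic, also in any parameters. By the Morse lemma it follows that $I_\Delta\not\equiv0$ for every vanishing cycle $\Delta$ of $f$.

\subsection{Two lemmas on sets of variations}

\begin{lemma}\label{first}
For every local contour there are a loop $\gamma$ and a vanishing cycle $\Delta'$ of $g$ such that $\Var_\gamma\Pi=\tau\Delta'$. In particular, $\Pi\ne0$ in $H_{N-1}(F\setminus F',\partial)$. If $N$ is odd, then $\Var_{\gamma^k}\Pi=k\,\tau\Delta'$ for all $k$.
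\end{lemma}

\pf Assume that $t>0$ on $U$. The set $U$ does not reach the side $|y|=\varepsilon$, since every component of $\{f_\xi\ne0\}$ on this side meets $S$. So the minimum $t_1$ of $t$ on $\overline U$ is a critical value of $t|_F$. After a small real perturbation, which (M2) allows, it is attained at a single Morse critical point.

Move the boundary through the hyperplanes $t=\theta$, with $\theta$ going from $0$ to $t_1$ and making small detours around other critical values. These hyperplanes do not meet $\Pi$, so $\Pi$ does not move. Near the critical point, $F$ has real coordinates $z$ with $t=t_1+\sum z_j^2$. In them $\Pi$ is the real subspace, and the vanishing half-cycle is a disc in the imaginary subspace. They meet once, transversally, and (M1), (M2) give the loop. For odd $N$ we have $\langle\Delta',\Delta'\rangle=0$, so this loop fixes $\tau\Delta'$. $\Box$

\medskip
The next lemma refines an argument of Vassiliev \cite{V18}, also used in \cite[Sec.~7]{Art}.

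\begin{lemma}\label{fin}
Let $M$ be the Milnor lattice of an isolated singularity $h$ in an odd number of variables, and let $\nabla\ne0$ be an element of the relative homology group $M^*$.

a) If $h$ is simple, the set $\{\Var_\gamma\nabla\}$ is finite.

b) Let $J$ be a linear map from $M_\Q$ to function germs, which takes monodromy to analytic continuation and is non-zero on vanishing cycles. If the set $\{J(\Var_\gamma\nabla)\}$ is finite, then $h$ is simple or parabolic, $\ker J=\Rad$, and $\nabla=i_*v$ for some $v\in M_\Q$.
\end{lemma}

\pf a) The form is non-degenerate, so $\nabla=i_*v$ and $\Var_\gamma\nabla=\gamma v-v$. The monodromy group is finite.

b) By the Picard--Lefschetz formula and (M3), an invariant subspace either lies in $\Rad$ or is the whole space. Hence $K=\ker J\subset\Rad$. Choose a simple loop $\gamma'$ with $\Var_{\gamma'}\nabla=c\Delta$, $c\ne0$. Then
$$c\,\gamma\Delta=\Var_{\gamma\gamma'}\nabla-\Var_\gamma\nabla,$$
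so there are finitely many vanishing cycles modulo $K$. Thus the monodromy acts on $M_\Q/K$ through a finite group, and $\Rad/K$ has an invariant complement. The preimage of this complement does not lie in $\Rad$, so it is $M_\Q$. Hence $K=\Rad$. The action on $M_\R/\Rad$ is finite and irreducible, so the invariant form on this space is definite, and (M4) applies.

Finally, the orbit $\{\nabla+i_*\Var_\gamma\nabla\}$ of $\nabla$ is finite. Its average is invariant, hence orthogonal to all vanishing cycles, hence zero. Therefore $\nabla\in i_*M_\Q$. $\Box$

\section{The integral over a vanishing tube}\label{stube}

In this section we find all cases in which $I_{\tau\Delta'}\equiv0$.

For $\beta\in H_{N-2}(F')$ define $W_\beta(t,s,\eta)$, for small $t$, by \eqref{W}, integrating over a chain bounded by the continuation of $\beta$. By Fubini's theorem, $I_{\tau\beta}$ is $\pm2\pi i$ times the coefficient of $t^{N+1}$ in $W_\beta(t,\xi_0+\xi_1t,\eta)$. That is,
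\begin{equation}\label{res}
I_{\tau\beta}=\pm2\pi i\sum_{j=0}^{N+1}\frac{\xi_1^{\,j}}{j!\,(N+1-j)!}\;
\partial_s^{\,j}\partial_t^{\,N+1-j}W_\beta(0,\xi_0,\eta).
\end{equation}
The derivatives on the right do not depend on $\xi_1$. Put $m=(N+1)/2$.

\begin{lemma}\label{tube}
Let $\Delta'$ be a vanishing cycle of $g$. Then $I_{\tau\Delta'}\equiv0$ if and only if $N$ is odd, $g$ is Morse and \eqref{R} holds.
\end{lemma}

\pf By \eqref{res}, the integral is zero exactly when all derivatives of $W_{\Delta'}$ of order $N+1$ in $(t,s)$ vanish at $t=0$. For odd $N$ and Morse $g$ this is \eqref{R}. In any case it implies that $W_{\Delta'}(0,s,\eta)$ is a polynomial in $s$.

By \eqref{cap}, this function has a zero of exact order $m$ at the critical value where $\Delta'$ vanishes. So $m$ is an integer and $N$ is odd. If $g$ is not Morse, take a vanishing cycle $\Delta''$ with $\langle\Delta',\Delta''\rangle\ne0$. The corresponding loop in the $s$-line adds to $W_{\Delta'}$ a non-zero multiple of $W_{\Delta''}\not\equiv0$. This is impossible for a polynomial. $\Box$

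\begin{lemma}\label{lin}
Let $N$ be odd and $g$ be Morse. Let $\phi(t,\eta)$ be the critical value of $y\mapsto f(t,y)-\eta\cdot y$. If \eqref{R} holds, then
$$\phi(t,\eta)=\phi_0(\eta)+t\phi_1(\eta)+O(t^{N+2}).$$
\end{lemma}

\pf By \eqref{cap}, $W=(s-\phi)^mu$ with $u(0)\ne0$. Fix a small $\eta$, and suppose that $\phi=\phi_0+\phi_1t+at^k+\cdots$ with $a\ne0$ and $2\le k\le2m$. The substitution $r=s-\phi_0-\phi_1t$ preserves \eqref{R}. Give $t$ and $r$ the weights $1$ and $k$. The part of $W$ of lowest weight is a non-zero multiple of $(r-at^k)^m$. So $W$ contains the monomial $r^{m-j}t^{kj}$ with $j=\lfloor2m/k\rfloor$; note that $1\le j\le m$.

The degree of this monomial in $t$ is at most $2m=N+1$. On the other hand,
$$2m\le k(j+1)-1=2(k-1)j+1-(k-2)(j-1)\le2(k-1)j+1 .$$
Hence $(k-1)j\ge m$, and its total degree is $m+(k-1)j\ge N+1$. This contradicts \eqref{R}. $\Box$

\medskip
For Morse $g$, the non-parabolicity hypothesis of \cite{Art} means that the coefficient of $t^2$ in $\phi$ is not identically zero. By Lemma~\ref{lin}, any of the coefficients of $t^2,\dots,t^{N+1}$ can play this role.

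\section{Real cycles homologous to zero}\label{sreal}

Throughout this section $N$ is even, and $U$ is a local contour with $\pi(\Pi)=0$ in $H_{N-1}(F,\partial)$. We show that $g$ has an extremum (Sec.~\ref{ssmith}), and then study the types $A_{2k-1}$ (Sec.~\ref{sA}) and $X_9$ (Secs.~\ref{slink} and \ref{sX}).

\subsection{The restriction to the boundary has an extremum}\label{ssmith}

The first assertion below is a version for Milnor fibres of a classical fact of Smith theory, which for curves goes back to Klein; see \cite{DK} for this method.

\begin{lemma}\label{smith}
The cycle $\Pi$ is the whole real part of $F$. After changing the signs of $f$ and $t$ if necessary, $g$ has a strict minimum at $0$, and $U=\{f_\xi<0\}\subset\{t>0\}$.
\end{lemma}

\pf Put $d=N-1$, and use coefficients $\Z_2$. Complex conjugation acts on the interior of $F$, in which $\Pi$ is a closed invariant submanifold of codimension $d$. Let $\theta\in H^d_{\Z_2}(F)$ be its equivariant dual class. The reduced cohomology of $F$ vanishes below degree $d$, so the sequence
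$$H^d(\R P^\infty)\to H^d_{\Z_2}(F)\to H^d(F)$$
is exact. By assumption $\theta$ maps to zero, so it comes from $H^d(\R P^\infty)$. It therefore has the same restriction to all fixed points. At a point of $\Pi$ this restriction is the Euler class of $d$ copies of the sign representation, which is non-zero. At a fixed point outside $\Pi$ it is zero. So all real points of $F$ lie on $\Pi$.

Consequently $f_\xi$ has no real zeros on $S$, and we may assume that it is positive there. Then $g>0$ on the real sphere $|y|=\varepsilon$, since a zero there would survive the perturbation. By the conic structure, $g$ has a strict minimum. The component of $\{f_\xi>0\}$ containing the real part of $S$ is bounded by a part of $\Pi$. If $f_\xi$ were positive on $U$, this component would be $U$. So $f_\xi<0$ on $U$. As $\partial U$ contains all real zeros, there is no other negative component. $\Box$

\medskip
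We keep this normalization. At a minimum, the cubic part of $g$ vanishes on the kernel of the Hessian. Hence a simple or parabolic $g$ with a minimum is, up to adding positive squares,
\begin{equation}\label{two}
y_1^{2k}\qquad\text{or}\qquad y_1^4+ay_1^2y_2^2+y_2^4\quad(a>-2,\ a\ne2).
\end{equation}

Positive squares of $g$ can be discarded in pairs. Indeed, the Morse lemma with parameters gives $f_\xi=\tilde f_\xi+z_1^2+z_2^2$. The projection of $F$ along $z$ has fibre $\C^*$ where $\tilde f_\xi\ne0$, and a contractible fibre where $\tilde f_\xi=0$. The usual stabilization isomorphisms of the groups \eqref{seq} send a cycle in $\{\tilde f_\xi=0\}$ to the circle bundle over a chain that it bounds (cf.\ \cite{V02}). They commute with $\tau,\pi,i_*$ up to sign, and take $\partial\{\tilde f_\xi<0\}$ to $\pm\Pi$. The rest of this section uses only such topological data, and applies to any real deformation $f_\xi$. So we may take $N=2$ in the first case of \eqref{two}, and $N=4$ in the second.

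\subsection{The case $A_{2k-1}$}\label{sA}

\begin{proposition}\label{pA}
If $g$ has type $A_{2k-1}$, then $f$ is equivalent to one of the germs \eqref{list}.
\end{proposition}

\pf If $df(0)\ne0$, take $f-g$ as the new coordinate $t$. Now let $df(0)=0$ and $N=2$. Let $\xi\to0$ along a real path outside the discriminant, and consider
$$L(\xi)=\Bigl|\int_\Pi\frac{dx}{df_\xi}\Bigr|=\int_\Pi\frac{dl}{|\operatorname{grad}f_\xi|},$$
where $dl$ is arc length. Since $\pi(\Pi)=0$, Stokes' theorem replaces $\Pi$ in the first integral by a chain in $\partial F$. This chain varies continuously with $\xi$ up to $\xi=0$, because the family $\partial F$ is trivial over $B$. So $L$ is bounded.

Suppose that the curve $f=0$ has a real branch. By Lemma~\ref{smith}, $\Pi$ approaches this branch. Since $|\operatorname{grad}f|\le C|x|$, Fatou's lemma gives $L\to\infty$, a contradiction. So there is no real branch, and $\Pi$ consists of closed curves shrinking to $0$. Their curvature is at most $\|\operatorname{Hess}f_\xi\|/|\operatorname{grad}f_\xi|$, whence
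$$2\pi\le L(\xi)\max_\Pi\|\operatorname{Hess}f_\xi\| .$$
The number $L$ is invariant under $SL_2(\R)$. If $\operatorname{Hess}f(0)$ were degenerate, a transformation in $SL_2(\R)$ would make its norm arbitrarily small, and $L$ would be unbounded. Thus $f$ has a non-degenerate minimum. $\Box$

\subsection{A linking number in the family $X_9$}\label{slink}

Consider the versal deformation
$$G(y,\lambda)=y_1^4+y_2^4+y_3^2+\sum_{0\le i,j\le2}\lambda_{ij}y_1^iy_2^j,$$
with $\lambda_{22}$ close to $a$. Put $Y_\lambda=\{G(\cdot,\lambda)=0\}\subset\C^3$, and let $\mathcal P$ be the set of $\lambda$ for which $Y_\lambda$ is smooth. These smooth surfaces are Milnor fibres of $X_9$, and $H_2(Y_\lambda)/\Rad$ is the negative definite lattice $E_7$. For $v\in H_2(Y_\lambda;\Q)$ write
$$|v|^2=-\langle v,v\rangle,\qquad p_v=\int_v dy/dG .$$
The group $\C^*$ acts by $y\mapsto(\rho y_1,\rho y_2,\rho^2y_3)$ and $\lambda_{ij}\mapsto\rho^{4-i-j}\lambda_{ij}$. It multiplies $G$ by $\rho^4$ and preserves the periods $p_v$.

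Let $\lambda^*$ be a parameter not fixed by this action. Then $Y_{\lambda^*}$ has only simple singularities, and $G$ deforms them versally and independently. Let $\Phi$ contain one of each pair $\pm\alpha$ of cycles vanishing at these points. By \cite{Lo}, a neighbourhood of $\lambda^*$ has a finite \emph{Weyl cover} with the following properties. It is a ball with one point over $\lambda^*$. The monodromy is trivial on it, and all periods are holomorphic. The preimage of the discriminant is the union of distinct smooth hypersurfaces with reduced equations $p_\alpha=0$, $\alpha\in\Phi$.

Let $\gamma$ be a loop in $\mathcal P$, and $v$ a rational class invariant along $\gamma$. Transporting $v$ sweeps out a $3$-cycle $C(\gamma,v)$ in $\{G=0\}\subset S^1\times\C^3$. Its class there is unique, since $H_3(Y_\lambda)=0$. Let $C'$ be the same cycle in $\{G=i\epsilon\}$, for small $\epsilon>0$, and put
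$$\kappa(\gamma,v)=\operatorname{lk}(C,C')\quad\text{in }S^1\times\C^3 .$$
The sign is fixed as follows. For a compact oriented surface $T$, the intersection number of two relative $4$-cycles in $T\times\C^3$ with disjoint boundaries is the linking number of these boundaries.

The proof of part b) below adapts the idea of Rokhlin's formula of complex orientations \cite{Ro}. Part d) is a topological counterpart of the expression for the phase form of a simple singularity given by Givental and Milanov \cite{GM}.

\begin{lemma}\label{kap}
a) If $v$ extends as a flat section along a map of a compact oriented surface $T$ to $\mathcal P$, then the sum of $\kappa$ over the components of $\partial T$ is zero.

b) Let $T\subset\C$ be a topological disc symmetric about $\R$. Let $\lambda(t)$, $t\in T$, be a smooth map that commutes with conjugation, has complex linear differential at real points, and takes $\partial T$ to a loop $\gamma$ in $\mathcal P$. Suppose that $0$ is a regular value of $\hat G(t,y)=G(y,\lambda(t))$, and that the real domain $\hat U=\{\hat G\le0\}$ lies over the interior of $T$. If $\partial\hat U$ is homologous to $\pm C(\gamma,v)$ in $\{\hat G=0\}$, then $\kappa(\gamma,v)=\chi(\hat U)$.

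c) For a loop $\rho$ in $\C^*$, one has $\kappa(\rho\cdot\gamma,v)=\kappa(\gamma,v)+4|v|^2\deg\rho$.

d) If $\gamma$ lies near $\lambda^*$ and lifts to a loop in the Weyl cover, then
$$\kappa(\gamma,v)=\int_\gamma w,\qquad w=\frac1{2\pi}\sum_{\alpha\in\Phi}\langle v,\alpha\rangle^2\,d\arg p_\alpha .$$
\end{lemma}

\pf a) Over $T$ the class $v$ sweeps out relative $4$-cycles in $\{G=0\}$ and in $\{G=i\epsilon\}$, and they are disjoint.

b) Take a real vector field $\zeta$ on $\hat U$ with non-degenerate zeros and with $d\hat G(\zeta)=1$ near $\partial\hat U$. Shift $\hat U$ by $i\epsilon\zeta$. After a correction of order $\epsilon^2$ we get a chain $\hat U'$ with boundary in $\{\hat G=i\epsilon\}$, on which $\hat G$ does not vanish. Complete $\hat U$ and $\hat U'$ to relative cycles with boundaries $\pm C$ and $\pm C'$ by chains in $\{\hat G=0\}$ and $\{\hat G=i\epsilon\}$ respectively. Since $\hat G$ is real on $\hat U$, these cycles meet only in $\hat U\cap\hat U'$, that is, at the zeros of $\zeta$. Each zero contributes $(-1)^{4\cdot3/2}=1$ times its index, and the indices add up to $\chi(\hat U)$.

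c) The action of $\rho$ is a diffeomorphism of $S^1\times\C^3$. It identifies the two cycles $C$ and twists the normal framing $4\deg\rho$ times. One twist adds to $C'$ a tube around $v$, and so changes the linking number by $\pm\langle v,v\rangle$. The sign is universal, so we can find it in the family $y_1^2+y_2^2+y_3^2+\lambda$, to which a) and b) also apply.

Take $\lambda=t^2-1$ on a large disc, and let $v$ be half of the vanishing cycle. Shrinking the circle to the segment $[-1,1]$ shows that $\pm C$ is homologous to the real $3$-sphere. So $\kappa=1$ by b). The loop is obtained from a constant one by two twists, and $|v|^2=1/2$. Hence one twist adds $|v|^2$.

d) The lifted loop is homologous to a sum of meridians of the hypersurfaces $p_\alpha=0$. By a), it suffices to consider one meridian. Over the disc that it bounds, the family is trivial outside a small ball, and is $y_1^2+y_2^2+y_3^2+t^2=0$ inside it. Write $v=v_\perp-\langle v,\alpha\rangle\,\alpha/2$. The class $v_\perp$ is orthogonal to $\alpha$, so it is represented outside the ball and contributes nothing. By the example in c), $\kappa=\langle v,\alpha\rangle^2$. $\Box$

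\subsection{The case $X_9$}\label{sX}

By \eqref{seq} and Lemma~\ref{first}, $\Pi=\tau\nabla$ for some non-zero $\nabla\in H_{N-2}(F',\partial)$.

\begin{proposition}\label{pX}
If $g$ has type $X_9$, then $\nabla$ is not of the form $i_*v$ with $v\in H_{N-2}(F';\Q)$.
\end{proposition}

\pf Let $N=4$, and suppose that $\nabla=i_*v$. Then $v$ gives a non-zero vector of the dual lattice of $E_7$, so $|v|^2\ge3/2$. By versality, a real change of the variables $y$, depending on $t$ and $\xi$, gives $f_\xi=G(y,\lambda_\xi(t))$. We shall construct a loop for which $\kappa$ is both at most $1$ and greater than $1$.

\emph{1) The boundary circle.} The set $\partial F\setminus F'$ deformation retracts to its part over the circle $|t|=\delta$. So there is a chain $C$ over this circle such that $\Pi-\tau v-C$ bounds in $F\setminus F'$. Then $\Pi-C$ bounds in $F$, and $\partial C=\pm\Pi_\delta$, where $\Pi_\delta$ is the real part of the fibre $t=\delta$ with its boundary orientation.

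After a small real perturbation, distinct critical points of $t|_F$ have distinct values. Real critical values then come from real points, which lie on $\Pi$. So there are none on $[-\delta,0]$, and $C$ meets the fibre $t=-\delta$ in the continuation of $\pm v$ along this segment. Let $v^+$ and $v^-$ be the further continuations of $v$ to $t=\delta$ along the upper and lower half-circles. Complex conjugation $\sigma$ fixes $\Pi$ and reverses the circle of a tube, so $\sigma\nabla=-\nabla$. We obtain
\begin{equation}\label{jump}
v^+-v^-=\pm\Pi_\delta,\qquad \sigma v^+\equiv-v^-\pmod{\Rad}.
\end{equation}
These relations persist when we put $\xi=0$ on the circle and then decrease $\delta$.

\emph{2) Rescaling.} For $\xi=0$ let
$$\nu=\min_{(i,j)\ne(2,2)}\frac{\operatorname{ord}_t\lambda_{ij}}{4-i-j}.$$
This number is finite because the singularity is isolated. Using the $\C^*$-action, write $\lambda_0(t)=t^\nu\cdot\lambda'(t)$. As $t\to0$, all branches of $\lambda'(t)$ tend to the same real point $\lambda^*$, which is not fixed by the action.

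The periods are $\C^*$-invariant and continuous on the Weyl cover. Hence $p_{v^+}-p_{v^-}\to0$ as $\delta\to0$. By \eqref{jump}, this difference is, up to sign, the integral of $|dy/dG|$ over the real part of $Y_{\lambda'(\delta)}$. If $G(\cdot,\lambda^*)$ changed sign, this integral would be bounded away from zero. Therefore
\begin{equation}\label{pos}
G(\cdot,\lambda^*)\ge0\quad\text{on }\R^3 .
\end{equation}

It follows that $\nu\ge1/2$. Indeed, the only smaller values are $1/3$ and $1/4$. If $\nu=1/3$, then $G(\cdot,\lambda^*)$ is $g$ plus a non-zero linear form, contrary to \eqref{pos}. If $\nu=1/4$, then $G(\cdot,\lambda^*)=g+c$, where $c>0$ by \eqref{pos}. Then $\lambda_{00}=ct+\cdots$ is negative at $t=-\delta$, contrary to Lemma~\ref{smith}.

\emph{3) Closing the ends.} By \eqref{pos}, the real points of $Y_{\lambda^*}$ are minima of types $A_{2k-1}$. Near each of them $Y_{\lambda'(\delta)}$ has an equation $P(y_1)+y_2^2+y_3^2=0$, where $P$ is a monic real polynomial of even degree. Each segment $[l,u]$ on which $P\le0$ gives a real sphere. So $\Pi_\delta=S_1+\dots+S_e$ is a sum of $e\ge0$ disjoint vanishing spheres. By \eqref{jump},
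$$\langle v^+,S_j\rangle=-\langle v^-,S_j\rangle=\pm1,$$
and the product of the reflections in the $S_j$ takes $v^-$ to $v^+$.

Prolong the real path $\lambda_\xi(t)$ beyond $t=\delta$ as follows. Move each pair of roots $l,u$ together, until they collide transversally and become a close conjugate pair. Keep fixed the other roots and the deformations of the non-real singular points. Extend this path smoothly to a thin finger around the added real segment, observing the conditions of Lemma~\ref{kap}\,b). Let $T$ be the union of the disc and the finger, and let $\gamma$ be the loop given by $\partial T$. If $e=0$, no finger is needed.

The class $v$ is invariant along $\gamma$. The domain $\hat U$ is $\overline U$ with $e$ half-balls attached, so it is compact and connected. By step 1, the cycles $\partial\hat U$ and $\pm C(\gamma,v)$ differ, up to a boundary, by a $3$-cycle over the finger. The third homology group of the family over the finger is zero, because its vanishing cycles $S_j$ are linearly independent. So Lemma~\ref{kap}\,b) gives $\kappa(\gamma,v)=\chi(\hat U)$.

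\emph{4) The upper bound.} The domain $\hat U$ deformation retracts to the compact connected domain $U_0=\hat U\cap\{y_3=0\}\subset\R^3$. Thus $\chi(\hat U)=\frac12\chi(\partial U_0)$. Each component of $\R^3\setminus U_0$ has connected boundary.

Let $O$ be a bounded component. The points of $\{\hat G=0\}$ with $(t,y_1,y_2)\in\overline O$ have imaginary $y_3$, and form a closed orientable $3$-manifold. It meets $\partial\hat U$ cleanly along $\partial O$, with excess bundle $iT\partial O$. So the intersection number of the two is $\pm\chi(\partial O)$. This number is zero, because $\partial\hat U$ is homologous to a cycle over $\partial T$. Only the outer component of $\partial U_0$ remains, and therefore
\begin{equation}\label{up}
\kappa(\gamma,v)=\chi(\hat U)\le1 .
\end{equation}

\emph{5) The lower bound.} Putting $\xi=0$ and decreasing $\delta$ changes $\gamma$ by a homotopy, so it does not change $\kappa$. For a suitable positive integer $d$ we have $\gamma^d=\rho\cdot\gamma'$, where $\deg\rho=d\nu$, and $\gamma'$ lies near $\lambda^*$ and lifts to the Weyl cover. The form $w$ is invariant under $\C^*$. So parts a), c), d) of Lemma~\ref{kap} give
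\begin{equation}\label{sum}
\kappa(\gamma,v)=4\nu|v|^2+\int_\gamma w .
\end{equation}
On the circle each $p_\alpha$ is a non-zero Puiseux series in $t$ that vanishes at $0$. Its argument increases for small $\delta$, so the integral of $w$ over the circle is non-negative. If $e=0$, we get $\kappa\ge2|v|^2\ge3$, contrary to \eqref{up}.

Let $e\ge1$. At a real singular point the vanishing cycles are $[z]-[z']$, where $z,z'$ are roots of $P$, and $\sigma$ acts by conjugating the roots. The period of such a cycle is $z-z'$ times a holomorphic unit. The units, and the non-real singular points, contribute $o(1)$ to the integral over the finger as $\delta\to0$. Write the orthogonal projection of $v^\pm$ to the local lattice as $\sum c_z^\pm[z]$, with $\sum c_z^\pm=0$. By \eqref{jump},
$$c_u^+=c_l^-=\pm\tfrac12,\qquad c_l^+=c_u^-=\mp\tfrac12$$
for each segment $[l,u]$, while $c_b^+=c_b^-=:c_b$ for each non-real root $b$. Only polynomials $P$ with real roots matter here. For them $c_b\in\frac12+\Z$, because $\nabla$ is integral.

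The boundary of the finger runs outwards with $v^-$, turns, and returns with $v^+$. The half-turn of each pair $l,u$ contributes $1/2$ to the integral of $w$. Next,
$$(c_b+\tfrac12)^2-(c_b-\tfrac12)^2=2c_b .$$
So the cycles $[b]-[l]$ and $[b]-[u]$ together contribute $\pm c_b\theta/\pi$, where $\theta$ is the angle subtended by $[l,u]$ at $b$. For a fixed $b$ these angles add up to less than $\pi$. The other pairs of roots contribute nothing. All this holds up to an error that is as small as we wish when the half-turns are small. Since $|c_b|\le2c_b^2$, the integral over the finger is at least
$$\frac e2-2\sum_bc_b^2-o(1).$$
The local lattices are mutually orthogonal, so $|v|^2\ge\sum_bc_b^2+e/2$. Together with \eqref{sum} and $\nu\ge1/2$, this gives $\kappa(\gamma,v)\ge3e/2-o(1)$. Again this contradicts \eqref{up}. $\Box$

\section{The main theorem and quasilacunas}\label{smain}

\noindent\textbf{Proof of Theorem~\ref{main}.} a) Let $V$ be finite-sheeted. Suppose that $\pi(\Pi)\ne0$. Then $\langle\Pi,\Delta\rangle\ne0$ for some vanishing cycle $\Delta$ of $f$. As $\langle\Delta,\Delta\rangle=0$, the powers of its loop add to $V$ infinitely many multiples of $I_\Delta\not\equiv0$; this is the argument of \cite{V18,Art}. Hence $\pi(\Pi)=0$, and $\Pi=\tau\nabla$ with $\nabla\ne0$.

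By Lemma~\ref{tube}, Lemma~\ref{fin}\,b) applies to $g$ and $J(\beta)=I_{\tau\beta}$. So $g$ is simple or parabolic, and $\nabla=i_*v$. By Lemma~\ref{smith}, $\pm g$ has one of the forms \eqref{two}. Proposition~\ref{pX} excludes the second form, and Proposition~\ref{pA} gives the list \eqref{list}.

The converse is contained in \cite{Art}. For the first germ in \eqref{list}, $\Pi$ is a vanishing sphere of odd dimension that generates $H_{N-1}(F)$. For the second, $F$ is contractible. In both cases $\pi(\Pi)=0$ and $g$ is simple, so Lemma~\ref{fin}\,a) applies.

b) If $V$ is finite-sheeted, then $I_{\tau\Delta'}\equiv0$ for the cycle $\Delta'$ of Lemma~\ref{first}. By Lemma~\ref{tube}, $g$ is Morse and \eqref{R} holds.

Conversely, let $g$ be Morse and let \eqref{R} hold. By the Morse lemma with parameters, $f$ is equivalent to the sum of $\phi(t,0)$ and a non-degenerate quadratic form in $y$. By Lemma~\ref{lin}, the order $k$ of $\phi(t,0)$ is either $1$ or at least $N+2$. So $f$ is the purely boundary $A_1$, or $B_k$ with $k\ge N+2$. By Lemma~\ref{tube}, $I_\alpha$ depends only on $\pi(\alpha)$. As an ordinary germ, $f$ is non-singular or of type $A_{k-1}$. By Lemma~\ref{fin}\,a), the set $\{\Var_\gamma\pi(\Pi)\}$ is finite, and so $V$ is finite-sheeted. The last assertion follows from Example~\ref{ex}. $\Box$

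\begin{example}\label{ex}
Let $N$ be odd, and let $k=1$ or $k\ge N+2$. For $f=t^k+y_1^2+\dots+y_{N-1}^2$ we have
$$W=\mathrm{const}\cdot\bigl(s+\tfrac14\eta\cdot\eta-t^k\bigr)^m,$$
so \eqref{R} holds. The vanishing of the tube integral for this germ was observed in \cite[Sec.~6.2]{Art}. Replacing $y_1$ by $y_1-t^2$ gives an equivalent germ with $\phi=t^k-\eta_1t^2-\frac14\eta\cdot\eta$. For it \eqref{R} fails, by Lemma~\ref{lin}. Both germs have local contours: take $\eta=0$ and $0<-\xi_0\ll\xi_1$.
\end{example}

Recall from \cite{Art} that a local component of the complement of the real discriminant is a \emph{quasilacuna} if the volume functions of all its local contours are finite-sheeted.

\begin{corollary}
If $f$ satisfies the condition of Theorem~\ref{main}, then every local component in the base of its linear deformation is a quasilacuna. For any other isolated real boundary singularity, the quasilacunas are exactly the components that have no local contours. $\Box$
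\end{corollary}

\begin{remark}
Example~\ref{ex} shows that for odd $N$ the criterion cannot be expressed through the singularity class alone. The part of \eqref{R} at $t=0$ says that $A\cap S$ is locally polynomially integrable in the sense of \cite{Ag}, with cap volumes of degree at most $N$. We do not attempt to list all solutions of \eqref{R}.
\end{remark}

\begin{remark}
Theorem~\ref{main}, like the main theorem of \cite{Art}, concerns one connected contour. Its proof also applies to a union of contours on which $f_\xi$ has the same sign, except for Proposition~\ref{pX}, where connectedness is essential. For such unions, the case of even $N$ with $\pm g$ a minimum of type $X_9$ is not decided here.
\end{remark}

\section{Ramification close to a tangent hyperplane}\label{stan}

Here there is no boundary, $df(0)=0$, and $I_\alpha$ is the integral of $f_\xi\,dx$ over a chain bounded by $\alpha\in H_{N-1}(F)$.

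\medskip
\noindent\textbf{Proof of Theorem~\ref{tan}.} If $\Pi=0$, all variations vanish. Let $\Pi\ne0$. For even $N$ the ramification is infinite, as at the start of Sec.~\ref{smain}. For odd $N$, by Lemma~\ref{fin}, it remains to show that a parabolic $f$ has a class $r\in\Rad$ with $I_r\not\equiv0$.

In suitable complex coordinates $z$, the germ $f$ is quasi-homogeneous of degree $1$, and its weights add up to $(N-1)/2$. On the fibre $f=s$ we therefore have
$$\int_\alpha dz/df=c(\alpha)\,s^{(N-3)/2}.$$
The linear function $c$ is non-zero, because a monomial basis of the local algebra gives a basis of the cohomology of the fibre \cite{AGV}. The exponent is an integer, so $c$ is invariant under the classical monodromy. This operator has finite order, and its fixed subspace is $\Rad$. Averaging gives $r\in\Rad$ with $c(r)\ne0$. The form $dx$ differs from $dz$ by a unit. Hence, on the $\xi_0$-axis,
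$$\partial_{\xi_0}^2I_r=\pm\int_rdx/df$$
has a non-zero leading term. $\Box$

\medskip
The first assertion of Lemma~\ref{smith} and its proof hold here for all $N$. Thus a non-empty cycle $\Pi$ can vanish only if it is the whole even Petrovsky cycle. For the local Petrovsky lacunas of parabolic singularities, see \cite{V25}.

\end{document}
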